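\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Rigidity for RBM]{Rigidity of the stationary distribution of reflected Brownian motion in an orthant}
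\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary distribution of a reflected Brownian motion (RBM) in the orthant is a function of the covariance matrix, the drift and the reflection matrix. Sensitivity analysis describes how this function varies. We ask when it fails to vary. It is unaffected by the unit of time, and a product form distribution is shared by a large family of RBMs. We show that, in any dimension and for completely-$\mathcal S$ reflection matrices, the stationary distribution determines the parameters up to the unit of time unless it factors into independent blocks. No further hypothesis is needed if either the reflection matrix or the covariance matrix is known, or if the coordinates interact along a tree. In general we impose an explicit non-resonance condition. Under that condition we find all RBMs with a given stationary distribution, and in the absence of a factorization we recover the parameters from finitely many stationary expectations and obtain lower bounds for stationary sensitivities. The proofs use no formula for the stationary density. They rest on a study of the ideal of constant coefficient differential operators that annihilate it.
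\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A reflected Brownian motion (RBM) in the orthant is specified by a covariance matrix $A$, a drift $b$ and a reflection matrix $R$. In a Brownian model of a queueing network these encode variability, capacity and routing, and the stationary distribution $\pi$ describes congestion in equilibrium. Lipshutz and Ramanan \cite{LR} expressed the derivatives of $\pi$ with respect to all three parameters in terms of a stationary derivative process. Their formula does not say when those derivatives vanish, or when two different models have the same equilibrium. Both questions matter in applications. A perturbation that does not change $\pi$ is one against which the model is perfectly robust, and it is also one that no amount of equilibrium data can detect.

Two kinds of insensitivity are evident. Replacing $(A,b,R)$ by $(cA,cb,R)$ only changes the unit of time. Also, under the skew symmetry condition of Harrison and Williams \cite{HW2}, $\pi$ is a product of exponential distributions. In dimension $J$ it then has $J$ parameters, whereas the model has order $J^2$, and the routing is invisible. More generally, independent blocks of coordinates can be run at different speeds.

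We prove the converse: insensitivity forces $\pi$ to factor. If it does not factor, then the law of a single observation in equilibrium determines the covariance, the drift and every direction of reflection, up to the unit of time. For example, the equilibrium of a Brownian tandem queue of any length $J\ge2$ determines the whole model if and only if the arrivals and the first server have different variances.

The difficulty is that no formula for the stationary density $p$ is available in general, and $p$ is typically singular where faces meet. If two RBMs share $p$, then $p$ solves two second order equations. We therefore study the ideal of all constant coefficient operators that annihilate $p$. Uniqueness for the Cauchy problem shows that this ideal is closed under a division operation attached to each face. An additional second order equation can force $p$ to be regular where two faces meet, and this is possible only if the parameters satisfy one of three algebraic identities. Division then carries the obstruction from a single pair of faces to the rest of the network.

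The main results are the following:
\begin{itemize}
\item equivalence of rigidity, indecomposability of $\pi$, and a condition on $(A,R)$ that can be checked by inspection (Section \ref{sec:rigid});
\item a description of all RBMs with a given stationary distribution (Section \ref{sec:fiber});
\item reconstruction of the parameters, and lower bounds for sensitivities (Section \ref{sec:lower}).
\end{itemize}
We do not assume pathwise uniqueness, continuity of the Skorokhod map, or any moment or mixing condition. The results transfer to simple polyhedral cones by a linear change of variables.

One case of the rigidity theorem is left open. It arises only when $A$ and $R$ are both unknown, some pair of faces satisfies one of the two exact resonance identities in Definition \ref{def:pairs}, and the interaction graph has a cycle consisting of non-generic pairs. We know of no counterexample in that case.

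\subsection{Prior results}

Sensitivities of stationary RBMs were studied by Dieker and Gao \cite{DG} and by Lipshutz and Ramanan \cite{LR}. For discrete networks, the relation between insensitivity, partial balance and product form is classical; see, e.g., \cite{BP,Wh}. There the perturbations are of service time distributions, and the arguments use balance equations on a countable state space.

Harrison and Williams \cite{HW1,HW2} characterized product form for RBMs, and studied quasireversibility in \cite{HW3}. The work closest to ours is that of Dai, Miyazawa and Wu \cite{DMW}. They showed that the factors of a decomposable stationary distribution are themselves stationary distributions of RBMs, which gives the easy direction of our rigidity theorem. They also proved Proposition \ref{prop:burke} below under the additional assumption that the reduced RBM is stable. The adjoint boundary conditions we use appear in \cite{HW2,KR}, and the dual reflection matrix governs time reversal \cite{W1,W2,SK}. A reflection principle for stationary densities in a wedge was used by Dieker and Moriarty \cite{DM}.

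Identifiability from a stationary distribution has been studied for unconstrained processes with linear drift \cite{De,RH}, by means of Lyapunov equations for cumulants. In planar domains, Burdzy, Chen, Marshall and Ramanan \cite{BCMR} parametrize variable reflection fields by the stationary density together with a rate of rotation. We know of no earlier identifiability theorem for RBMs in an orthant.

\subsection{Outline of the paper}

Section \ref{sec:rbm} contains the definitions and Section \ref{sec:main} the main results. Section \ref{sec:boundary} treats the stationary density near faces and edges, and Section \ref{sec:ideal} determines the equations of order at most two that it satisfies. Section \ref{sec:burke} proves a form of Burke's theorem. The main results are proved in Section \ref{sec:proofs}. An elementary regularity lemma is deferred to the Appendix.

\subsection{Notation}

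Fix $J\ge2$, and let $\I:=\{1,\dots,J\}$ and $G:=\R_+^J$, with interior $G^\circ$. A \emph{pair} is a two-element subset of $\I$. Let $F_i:=\{z\in G:z_i=0\}$, and let $F_i^\circ$ be the set of points of $F_i$ that lie in no other face. Integrals over faces and their intersections are with respect to surface measure. We write $M_{SW}$ for the submatrix of $M$ with rows in $S$ and columns in $W$, and $z_S$ for a subvector. For a positive vector $\lambda$, $\Exp(\lambda)$ is the product of exponential distributions with rates $\lambda_i$.

Polynomials are real, in the variables $\xi=(\xi_1,\dots,\xi_J)$, and act on functions as differential operators: $Pg:=P(\partial)g$. We say that $P$ \emph{involves} $i$ if it depends on $\xi_i$.

\section{Reflected Brownian motion and its dual data}\label{sec:rbm}

\subsection{The stationary distribution}

By \emph{data} we mean a triple $(A,b,R)$, where $A=(a_{ij})$ is symmetric positive definite, $b\in\R^J$, and $R=(r_{ij})$ has unit diagonal and is completely-$\mathcal S$. The last condition means that every principal submatrix maps some positive vector to a positive vector. Let $d_i$ be the $i$th column of $R$, and set
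$$s_i:=a_{ii}/2,\qquad \cL f:=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_jf+\ip{b,\nabla f}.$$
Primes always refer to a second set of data. We call $(A',b',R')$ \emph{equivalent} to $(A,b,R)$ if it equals $(cA,cb,R)$ for some $c>0$.

\begin{defn}
An RBM with data $(A,b,R)$ is a continuous adapted $G$-valued process $Z$, on some filtered probability space, such that
$$Z(t)=Z(0)+X(t)+RL(t),\qquad t\ge0.$$
Here $X$ is a Brownian motion relative to the filtration, started at zero, with drift $b$ and covariance $A$. Each $L_i$ is continuous, adapted and nondecreasing, starts at zero, and increases only when $Z_i=0$.
\end{defn}

For every initial distribution the RBM exists, is unique in law and is a Markov process \cite{TW}. It spends zero time on $\partial G$, and $dL_i$ is carried by the times at which $Z\in F_i^\circ$ \cite{RW}. We call the data \emph{stable} if a stationary distribution exists.

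\begin{prop}[\cite{HW1,DH}]
For stable data the stationary distribution $\pi$ is unique, the measures $\nu_i:=\E_\pi\int_0^11\{Z(t)\in\cdot\}\,dL_i(t)$ are finite, and
\begin{equation}\label{eq:BAR}
\int\cL f\,d\pi+\sum_{i\in\I}\int\ip{d_i,\nabla f}\,d\nu_i=0,\qquad f\in C_b^2(G).
\end{equation}
\end{prop}

Set $\lambda_i:=\nu_i(F_i)/s_i$. Applying \eqref{eq:BAR} to truncations of the coordinate functions gives
\begin{equation}\label{eq:flow}
b=-R\diag(s)\lambda.
\end{equation}
We call $\pi$ \emph{decomposable} if it is the product of its marginals on two nonempty complementary sets of coordinates.

\subsection{Three types of pairs}

For $i,j\in\I$ define
\begin{equation}\label{eq:beta}
\beta_{ij}:=\frac{a_{ij}}{s_i}-r_{ji},\qquad
\kappa_{ij}:=s_ir_{ji}+s_jr_{ij}-a_{ij}=a_{ij}-s_i\beta_{ij}-s_j\beta_{ji}.
\end{equation}
The vector $(\beta_{ij})_{j\in\I}$ is the $i$th column of the dual reflection matrix $R^*:=A\diag(s)^{-1}-R$. We have $\beta_{ii}=1$ and $\kappa_{ii}=0$, and by \eqref{eq:beta} and \eqref{eq:flow},
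\begin{equation}\label{eq:flow2}
s_jr_{ij}=\kappa_{ij}+s_i\beta_{ij},\qquad b_i=-\sum_j(\kappa_{ij}+s_i\beta_{ij})\lambda_j.
\end{equation}

\begin{defn}\label{def:pairs}
A pair $\{i,j\}$ is \emph{skew symmetric} if $\kappa_{ij}=0$. It is \emph{resonant} if
$$\beta_{ij}\beta_{ji}=1,\qquad\text{or}\qquad\beta_{ij},\beta_{ji}<0\ \text{ and }\ a_{ij}=\frac{s_i}{\beta_{ji}}+\frac{s_j}{\beta_{ij}}.$$
Otherwise it is \emph{generic}.
\end{defn}

\begin{remark}\label{rmk:sign}
A resonant pair is never skew symmetric, and it has $\kappa_{ij}>0$ if $\beta_{ij},\beta_{ji}<0$. Indeed, $|a_{ij}|<2\sqrt{s_is_j}$. In the first case $|s_i\beta_{ij}+s_j\beta_{ji}|\ge2\sqrt{s_is_j}$. In the second case $a_{ij}<0$, the inequality of arithmetic and geometric means gives $\beta_{ij}\beta_{ji}>1$, and $\kappa_{ij}=a_{ij}(1-\beta_{ij}\beta_{ji})$.
\end{remark}

\subsection{Sources and levels}

A pair $\{i,j\}$ is \emph{adjacent} if $(a_{ij},r_{ij},r_{ji})\neq0$, or equivalently if $(a_{ij},\beta_{ij},\beta_{ji})\ne0$. The adjacent pairs form the \emph{interaction graph} on $\I$.

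\begin{defn}
A set $S\subseteq\I$ is a \emph{source} if every pair that meets $S$ is skew symmetric and $r_{ij}=0$ for all $i\in S$, $j\notin S$.
\end{defn}

By \eqref{eq:flow2}, one may replace $r_{ij}=0$ by $\beta_{ij}=0$ in this definition. In network terms, a source is a product form subnetwork that receives no feedback from the other stations.

The \emph{level} of $i\in\I$ is the least $n\ge0$ for which there is a path $i=k_0,k_1,\dots,k_n$ such that $\beta_{k_mk_{m+1}}\neq0$ for $m<n$ and $k_n$ belongs to a generic pair. The level is infinite if there is no such path.

\begin{ass}\label{ass:nr}
If $\{i,j\}$ is resonant, then $a_{ij}\ne0$ and both $i$ and $j$ have finite level.
\end{ass}

The assumption does not involve the drift. It holds whenever no pair is resonant, and hence for all $(A,R)$ outside finitely many algebraic hypersurfaces. It allows any pattern of skew symmetric pairs.

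\section{Main results}\label{sec:main}

Throughout this section $(A,b,R)$ are stable data with stationary distribution $\pi$. The competing data $(A',b',R')$ are never required to satisfy Assumption \ref{ass:nr}. All proofs are given in Section \ref{sec:proofs}.

\subsection{Rigidity}\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
Suppose that Assumption \ref{ass:nr} holds, or that the interaction graph has no cycle consisting of non-generic pairs. Then the following are equivalent:
\begin{itemize}
\item[(i)] all data with stationary distribution $\pi$ are equivalent to $(A,b,R)$;
\item[(ii)] $\pi$ is not decomposable;
\item[(iii)] the interaction graph is connected and there is no nonempty source.
\end{itemize}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} hold for all stable data.
\end{theorem}

In the classical notion of insensitivity the routing is held fixed. The next result covers that situation for all stable data.

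\begin{theorem}\label{thm:fixed}
Suppose {\rm(iii)} holds, as it does if $\pi$ is not decomposable. Let $(A',b',R')$ have stationary distribution $\pi$. If $A'$ is a multiple of $A$, or if no column of $R'-R$ has both a positive and a negative entry, then $(A',b',R')$ is equivalent to $(A,b,R)$.
\end{theorem}

\begin{remark}
If $R$ is irreducible, then the only possible nonempty source is $\I$. Under the hypotheses of Theorem \ref{thm:rigid} there is then a dichotomy: either $\pi$ is a product of exponential distributions, or it determines the data up to equivalence.
\end{remark}

\begin{remark}
In the following two examples the interaction graph is a path, so Theorem \ref{thm:rigid} applies to all stable data. Let $v_0,\dots,v_J>0$, and let $A$ be tridiagonal with $a_{ii}=v_{i-1}+v_i$ and $a_{i,i+1}=-v_i$. For a tandem queue the nonzero off-diagonal entries of $R$ are $r_{i+1,i}=-1$, and (iii) holds if and only if $v_0\ne v_1$. For the gaps of a rank-based diffusion they are $r_{i+1,i}=r_{i,i+1}=-1/2$, and (iii) holds if and only if $v_i$ is not an affine function of the rank $i$.
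\end{remark}

\subsection{The data with a given stationary distribution}\label{sec:fiber}

\begin{theorem}\label{thm:fiber}
Suppose Assumption \ref{ass:nr} holds. Let $S$ be the set of indices of infinite level, and let $W_1,\dots,W_M$ be the components of the interaction graph restricted to $W:=\I\setminus S$. Then
$$\pi=\Exp(\lambda_S)\otimes\pi_1\otimes\cdots\otimes\pi_M,$$
where $\pi_m$ is a distribution on $\R_+^{W_m}$ that is not decomposable. Data $(A',b',R')$ have stationary distribution $\pi$ if and only if
\begin{itemize}
\item[(a)] $S$ is a source for $(A',R')$;
\item[(b)] $R'_{WW}=R_{WW}$, and $A'_{WW}$ is block diagonal with blocks $c_mA_{W_mW_m}$ for some $c_1,\dots,c_M>0$;
\item[(c)] $b'=-R'\diag(s')\lambda$.
\end{itemize}
\end{theorem}

When $S=\I$, this is the skew symmetric family of \cite{HW2}. In general the only freedom consists of the skew symmetric parameters attached to the source and one unit of time for each remaining block.

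\subsection{Reconstruction and lower bounds for sensitivities}\label{sec:lower}

Let $\vartheta:=(A/\tr A,\,b/\tr A,\,R)$ denote the normalized data.

\begin{theorem}\label{thm:stable}
Suppose Assumption \ref{ass:nr} holds and $\pi$ is not decomposable. Then there exist a smooth compactly supported $f:\R^J\to\R^K$, a neighborhood $O$ of $\pi(f)$ in $\R^K$, and a rational map $\Psi$ that is smooth and Lipschitz on $O$, such that
$$\vartheta'=\Psi(\pi'(f))$$
for all stable data $(A',b',R')$ whose stationary distribution $\pi'$ satisfies $\pi'(f)\in O$. In particular, $|\vartheta'-\vartheta|\le C|\pi'(f)-\pi(f)|$ for such data.
\end{theorem}

By the central limit theorem and the delta method, applying $\Psi$ to the average of $f$ over $n$ independent samples from $\pi$ estimates $\vartheta$ with an asymptotically normal error of order $n^{-1/2}$. Taking difference quotients in Theorem \ref{thm:stable} gives the following.

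\begin{cor}
Under the same hypotheses, let $\alpha\mapsto\vartheta(\alpha)$ be a differentiable curve of normalized stable data with $\vartheta(\alpha_0)=\vartheta$, and let $\pi^\alpha$ be the stationary distributions. If $\alpha\mapsto\pi^\alpha(f)$ is differentiable at $\alpha_0$, then
$$\Big|\frac{d}{d\alpha}\pi^\alpha(f)\Big|\ge\frac1C\Big|\frac{d\vartheta}{d\alpha}\Big|\qquad\text{at }\alpha=\alpha_0.$$
\end{cor}

Thus at such data the sensitivities computed in \cite{LR} vanish for all test functions only in the direction of a change of time unit.

\section{Boundary behavior of the stationary density}\label{sec:boundary}

In Sections \ref{sec:boundary} and \ref{sec:ideal} we fix stable data. Define the polynomials
$$q(\xi):=\tfrac12\ip{\xi,A\xi}-\ip{b,\xi},\qquad B_i(\xi):=\sum_j\beta_{ij}\xi_j-\frac{b_i}{s_i}.$$
Let $f\in C_c^\infty(\R^J)$ vanish near $F_k$ for all $k\ne i,j$, and let $g$ be smooth up to $\partial G$ near the support of $f$. Then
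\begin{equation}\label{eq:green}
\int_Gg\,\cL f+\sum_{k=i,j}s_k\int_{F_k}g\ip{d_k,\nabla f}
=\int_Gf\,qg+\sum_{k=i,j}s_k\int_{F_k}f\,B_kg-\kappa_{ij}\int_{F_i\cap F_j}fg.
\end{equation}
To see this, apply Green's formula in $G$, and then integrate by parts in $F_k$ along the tangent vector $s_kd_k-\frac12Ae_k$, where $e_k$ is the $k$th coordinate vector.

We use repeatedly the following uniqueness property for the Cauchy problem.
\begin{itemize}
\item[(U)] Let $qg=0$ in a connected open subset of $G^\circ$ that contains a half-ball centered on $F_i^\circ$. If $g$ is smooth up to the flat side of the half-ball and $g=\partial_ig=0$ there, then $g\equiv0$.
\end{itemize}
Indeed, the extension of $g$ by zero across the face is a distributional solution, and is real analytic because $q$ is elliptic. We also need the following lemma, which is proved in the Appendix.

\begin{lem}\label{lem:boot}
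Let $D=(0,1)\times D'$, where $D'$ is a bounded open box. Let $t$ be the first coordinate and let $y$ denote some of the others. Suppose $u\in C^\infty(D)$, each derivative of $u$ is bounded on $(\frac12,1)\times D'$, and
$$\partial_t^mu=\sum_{k<m}\partial_t^kT_k(\partial_y)u$$
for some $m\ge1$ and polynomials $T_k$. If $\partial_y^\gamma u\in L^1(D)$ for all multi-indices $\gamma$, then $\partial_t^k\partial_y^\gamma u\in L^1(D)$ for all $k$ and $\gamma$.
\end{lem}

\subsection{Faces}

\begin{lem}\label{lem:face}
The distribution $\pi$ has a density $p$ that is positive and analytic in $G^\circ$ and smooth up to each $F_i^\circ$. It satisfies $qp=0$ in $G^\circ$ and $B_ip=0$ on $F_i^\circ$. The measure $\nu_i$ has surface density $s_ip$, and $\lambda_i=\int_{F_i}p>0$.
\end{lem}

\begin{proof}
We have $\pi(\partial G)=0$. The interior statements follow from \eqref{eq:BAR}, elliptic regularity and the strong maximum principle.

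Fix a point of $F_i^\circ$. Near it, let $p_\ve$ and $n_\ve$ be the functions obtained by mollifying $p$ and $\nu_i$ in the variables other than $z_i$. By Lemma \ref{lem:boot}, all derivatives of $p_\ve$ are locally integrable up to the face, so $p_\ve$ is smooth up to the face. Applying \eqref{eq:BAR} to mollified test functions and using \eqref{eq:green}, we get
$$\int_{F_i}\big[(n_\ve-s_ip_\ve)\ip{d_i,\nabla f}+s_if\,B_ip_\ve\big]=0$$
for $f$ supported near the point. Since $f$ and $\ip{d_i,\nabla f}$ can be prescribed independently on $F_i$, it follows that $n_\ve=s_ip_\ve$ and $B_ip_\ve=0$ there.

The function $w_\ve:=e^{-\ip{A^{-1}b,z}}B_ip_\ve$ vanishes on the face and is annihilated by $\ip{\xi,A\xi}-\ip{b,A^{-1}b}$. This operator is invariant under the reflection $z\mapsto z-z_iAe_i/s_i$. Hence the odd extension of $w_\ve$ under the reflection solves the same equation in a full neighborhood of the point. These extensions converge as distributions when $\ve\downarrow0$, because
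$$1_GB_ip_\ve=B_i(1_Gp_\ve)-s_i^{-1}n_\ve\delta_{F_i}.$$
The limit solves an elliptic equation and so is smooth. Thus $B_ip$ is smooth up to the face. Since $B_i$ is a first order operator transversal to the face, integration along its characteristic lines shows that $p$ is also smooth up to the face. Letting $\ve\downarrow0$ gives the boundary condition and the density of $\nu_i$. Finally, $\lambda_i=0$ would give $p=B_ip=0$ on $F_i^\circ$, contrary to (U).
\end{proof}

In particular, $\lambda$ depends only on $\pi$. So does the ideal
$$\cN:=\{P\in\R[\xi]:Pp=0\text{ in }G^\circ\}.$$
Let $\cN_m$ be the space of its elements of degree at most $m$. Note that $q\in\cN_2$ and $1\notin\cN$.

A polynomial $P$ of degree at most two can be written uniquely as
\begin{equation}\label{eq:div}
P=c_i(P)\,q+U_i(P)\,B_i+V_i(P),
\end{equation}
where $c_i(P)\in\R$ and neither $U_i(P)$ nor $V_i(P)$ involves $i$. Here $s_ic_i(P)$ is the coefficient of $\xi_i^2$ in $P$, and $U_i(P)$ is affine. Moreover, $U_i(P)=0$ if and only if $P-c_i(P)q$ does not involve $i$.

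\begin{lem}\label{lem:div}
Let $T$ be a polynomial that does not involve $i$.
\begin{itemize}
\item[(a)] If $Tp=0$ on $F_i^\circ$, then $T\in\cN$.
\item[(b)] If $\ell$ is affine, $\ell$ involves $i$ and $\ell T\in\cN$, then $B_iT\in\cN$.
\item[(c)] If $P\in\cN_2$, then $U_i(P)B_i\in\cN$.
\end{itemize}
\end{lem}

\begin{proof}
Since $T$ is tangential to $F_i$, we have $B_iTp=TB_ip=0$ on $F_i^\circ$. So (a) follows from (U). For (b), write $\ell=cB_i+V$, where $c\neq0$ and $V$ does not involve $i$. Then $VTp=0$ on $F_i^\circ$, so $VT\in\cN$ by (a), and hence $B_iT\in\cN$. For (c), \eqref{eq:div} shows that $V_i(P)p=0$ on $F_i^\circ$. So $V_i(P)\in\cN$ by (a), and the claim follows from \eqref{eq:div}.
\end{proof}

\subsection{Edges}

Fix a pair $\{i,j\}$ and write $z=(x,y)$, where $x=(z_i,z_j)$. For $P$ of degree at most two, let $P^0$ be the sum of its terms in $\xi_i^2$, $\xi_i\xi_j$ and $\xi_j^2$. We call $P$ \emph{transversal} at $\{i,j\}$ if $P^0$ is not a multiple of $q^0$. Since $q^0$ is positive definite, a product of two affine polynomials, each involving $i$ or $j$, is transversal.

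In this subsection $g_\ve$ is the mollification of $g$ in $y$ by a nonnegative kernel of radius $\ve$. It is defined for $y\in Y_\ve:=(\ve,\infty)^{J-2}$. If $J=2$, then $g_\ve=g$.

\begin{lem}\label{lem:edge}
Let $g=Tp$, where $T$ involves neither $i$ nor $j$. Suppose $g\not\equiv0$ and $Pg=0$ for some $P$ that is transversal at $\{i,j\}$. Then each $g_\ve$ is smooth on $\R_+^2\times Y_\ve$. Moreover, there is a nonzero homogeneous polynomial $H(x)$ of degree $m\le2$ such that:
\begin{itemize}
\item[(a)] $Q^0H=0$ whenever $\deg Q\le2$ and $Qg=0$;
\item[(b)] $(\partial_i+\beta_{ij}\partial_j)H=0$ on $\{z_i=0\}$, and $(\partial_j+\beta_{ji}\partial_i)H=0$ on $\{z_j=0\}$;
\item[(c)] if $m=0$, then $g_\ve(0,\cdot)\not\equiv0$ for some $\ve$, and $\kappa_{ij}=0$;
\item[(d)] if $m=1$, then $\beta_{ij}\beta_{ji}=1$;
\item[(e)] if $g=p$, then $H\ge0$ on $\R_+^2$.
\end{itemize}
\end{lem}

\begin{proof}
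Let $\Delta$ be the resultant of $q$ and $P$, both regarded as quadratics in $\xi_j$. It lies in the ideal generated by $q$ and $P$, does not involve $j$, and has degree at most four. Its coefficient of $\xi_i^4$ is the resultant of the binary forms $q^0$ and $P^0$. This coefficient is nonzero: the roots of $q^0$ are non-real and conjugate, so a real form sharing one of them is a multiple of $q^0$.

Thus $\Delta g_\ve=0$ is an equation of the type in Lemma \ref{lem:boot}, with $t=z_i$. There is a similar equation with $t=z_j$. Take a box $(0,1)^2\times D''$ with $D''$ relatively compact in $Y_\ve$. All $y$-derivatives of $g_\ve$ are integrable on it, since $p$ is integrable. Lemma \ref{lem:face} supplies the required bounds away from $x=0$. Apply Lemma \ref{lem:boot} to $g_\ve$ with $t=z_i$, and then to each $\partial_i^kg_\ve$ with $t=z_j$. All derivatives of $g_\ve$ are then integrable on the box, so $g_\ve$ is smooth on its closure.

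Fix $\ve$ with $g_\ve\not\equiv0$. Suppose all derivatives of $g_\ve$ vanish on $\{x=0\}$. The restrictions of $g_\ve$ and $\partial_jg_\ve$ to $F_j$ are annihilated by $\Delta$, and have zero Cauchy data on the hyperplane $\{z_i=0\}$, which is non-characteristic for $\Delta$. By Holmgren's uniqueness theorem \cite[Section 8.6]{Ho}, they vanish on an open subset of $F_j^\circ$. This contradicts (U).

Hence there is a least $m$ such that some $x$-derivative of $g_\ve$ of order $m$ is nonzero at some point $(0,y_0)$. Let $H$ be the term of degree $m$ in the Taylor expansion of $g_\ve(\cdot,y_0)$ at $0$. The lowest order terms in the equations $Qg_\ve=0$, and in the boundary conditions, give (a) and (b). By (a), $q^0H=P^0H=0$. Two coprime binary quadratics generate all binary cubics, so $m\le2$. Part (e) is clear. If $H=h_1z_i+h_2z_j$, then (b) reads
\begin{equation}\label{eq:lin}
h_1+\beta_{ij}h_2=0=h_2+\beta_{ji}h_1,
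\end{equation}
which gives (d).

For (c), let $f\in C_c^\infty(\R^2\times Y_\ve)$. Apply \eqref{eq:BAR} to the function obtained from $f$ by the adjoints of $T$ and of the mollification. By Lemma \ref{lem:face}, the left side of \eqref{eq:green} vanishes with $g_\ve$ in place of $g$. So do all terms on the right side but the last. Hence $\kappa_{ij}g_\ve(0,\cdot)=0$.
\end{proof}

\begin{cor}\label{cor:edge}
The following hold.
\begin{itemize}
\item[(a)] If some element of $\cN_2$ is transversal at $\{i,j\}$, then the pair is skew symmetric, or is resonant with $\beta_{ij},\beta_{ji}<0$. In particular, $\kappa_{ij}\ge0$.
\item[(b)] Let $\{i,j\}$ be generic, let $\ell$ be affine and involve $i$ or $j$, and let $T$ involve neither. If $\ell T\in\cN$, then $T\in\cN$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Apply Lemma \ref{lem:edge} with $g=p$. If $m=0$, the pair is skew symmetric. If $m=1$, then \eqref{eq:lin} and $H\ge0$ give $h_1,h_2>0$, so $\beta_{ij}$ and $\beta_{ji}$ are negative with product one. If $m=2$, write $H=h_1z_i^2+2h_0z_iz_j+h_2z_j^2$. Since $q^0H=0$, the form $H$ is indefinite. Since $H\ge0$ on the quadrant, it follows that $h_1,h_2\ge0$ and $h_0>0$. The boundary conditions give $h_0=-\beta_{ij}h_2=-\beta_{ji}h_1$, so $\beta_{ij},\beta_{ji}<0$. The equation $s_ih_1+a_{ij}h_0+s_jh_2=0$ is then the second resonance identity. The sign of $\kappa_{ij}$ follows from Remark \ref{rmk:sign}.

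(b) Suppose $g:=Tp\not\equiv0$, and apply Lemma \ref{lem:edge} with $P=\ell^2$. The forms $(\xi_i\ell)^0$, $(\xi_j\ell)^0$ and $q^0$ span all binary quadratics, so $m\le1$. Then $\kappa_{ij}=0$ or $\beta_{ij}\beta_{ji}=1$, and the pair is not generic.
\end{proof}

The last lemma of this section handles coordinates that interact only through the reflection.

\begin{lem}\label{lem:orth}
Let $\{i,j\}$ be adjacent and not resonant, with $a_{ij}=0$. Suppose $P\in\cN_2$ and $P^0=c_is_i\xi_i^2+c_js_j\xi_j^2$ with $c_i\ne c_j$. Then there is $Q\in\cN_2$ that involves neither $i$ nor $j$ and has $c_k(Q)>0$ for every $k\ne i,j$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:edge}(a), the pair is skew symmetric. So $s_i\beta_{ij}=-s_j\beta_{ji}$, and this number is nonzero by adjacency. In particular, $\beta_{ij}\beta_{ji}<0$. The equations $B_i=B_j=0$ can therefore be solved as $\xi_i=t_i$, $\xi_j=t_j$, where $t_i$ and $t_j$ are affine in the other variables. With $\eta_i:=\xi_i-t_i$ and $\eta_j:=\xi_j-t_j$, we have
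$$B_i=\eta_i+\beta_{ij}\eta_j,\qquad B_j=\eta_j+\beta_{ji}\eta_i,\qquad q=s_i\eta_i^2+s_j\eta_j^2+m_i\eta_i+m_j\eta_j+Q,$$
where $m_i$, $m_j$ and $Q$ involve neither $i$ nor $j$. Since $Q$ is the restriction of $q$ to $\{B_i=B_j=0\}$, its quadratic part is positive definite in the remaining variables.

It remains to show that $Q\in\cN$. By Lemma \ref{lem:edge}, $p_\ve$ is smooth up to $\{x=0\}$. The boundary conditions give $\eta_ip_\ve=\eta_jp_\ve=0$ on that set. Differentiating them tangentially gives $\eta_jB_ip_\ve=\eta_iB_jp_\ve=0$ there. Since $s_i/\beta_{ji}+s_j/\beta_{ij}=0$,
$$s_i\eta_i^2+s_j\eta_j^2=\frac{s_i}{\beta_{ji}}\,\eta_iB_j+\frac{s_j}{\beta_{ij}}\,\eta_jB_i.$$
Hence $Qp_\ve=0$ on $\{x=0\}$ for every $\ve$. Suppose $g:=Qp\not\equiv0$, and apply Lemma \ref{lem:edge} to $g$. Parts (c) and (d) exclude $m=0$ and $m=1$. If $m=2$, then $P^0H=q^0H=0$ forces $H=h\,z_iz_j$, and part (b) gives $h=0$. This is a contradiction.
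\end{proof}

\section{Equations satisfied by the stationary density}\label{sec:ideal}

\subsection{First order equations}

Let $S_\pi$ be the set of indices involved in some element of $\cN_1$. It depends only on $\pi$, and it is empty if and only if $\cN_1=\{0\}$.

\begin{prop}\label{prop:first}
The set $S_\pi$ is a source.
\end{prop}

\begin{proof}
Let $i\in S_\pi$. By Lemma \ref{lem:div}(b) with $T=1$, we have $B_i\in\cN_1$. Hence $\beta_{ij}=0$ for $j\notin S_\pi$. For every $j\neq i$, the polynomial $B_i^2\in\cN_2$ is transversal at $\{i,j\}$, so $\kappa_{ij}\ge0$ by Corollary \ref{cor:edge}(a).

Now integrate the equation $\sum_j\beta_{ij}\partial_jp=(b_i/s_i)p$ over $G$, along lines parallel to $(\beta_{ij})_{j}$. Almost every such line avoids the intersections of faces, and $p$ and its derivative are integrable along it. Fubini's theorem gives $-\sum_j\beta_{ij}\lambda_j=b_i/s_i$. By \eqref{eq:flow2}, $\sum_j\kappa_{ij}\lambda_j=0$. Since every $\lambda_j$ is positive, $\kappa_{ij}=0$ for all $j$.
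\end{proof}

\begin{lem}\label{lem:cancel}
Suppose $\beta_{k_mk_{m+1}}\ne0$ for $0\le m<n$, and $\{k_n,l\}$ is generic. Let $\ell$ be affine and involve $k_0$, and let $T$ involve none of $k_0,\dots,k_n,l$. If $\ell T\in\cN$, then $T\in\cN$. In particular, every index in $S_\pi$ has infinite level.
\end{lem}

\begin{proof}
Repeated use of Lemma \ref{lem:div}(b) shows that $B_{k_0}T,B_{k_1}T,\dots,B_{k_n}T$ all lie in $\cN$. Now apply Corollary \ref{cor:edge}(b). The last statement is the case $T=1$.
\end{proof}

\subsection{Second order equations}

The following is the central step of the paper.

\begin{prop}\label{prop:second}
Suppose Assumption \ref{ass:nr} holds and every index has finite level. Then $\cN_1=\{0\}$. Every $P\in\cN_2$ satisfies $U_i(P)=0$ for all $i$, and $c_i(P)=c_j(P)$ for all adjacent $i,j$. If the interaction graph is connected, then $\cN_2=\R q$.
\end{prop}

\begin{proof}
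Lemma \ref{lem:cancel} gives $\cN_1=\{0\}$. Consider all pairs of nonzero affine polynomials $\ell,\tilde\ell$ with $\ell\tilde\ell\in\cN$. Let $n$ be the least level of an index involved in any such $\ell$ or $\tilde\ell$, with $n=\infty$ if there are none. We will show that $n=\infty$.

\emph{Step 1. If $n<\infty$, then $n\ge1$, and some index $j$ of level $n$ is involved in both factors of such a product.}
Choose the product and $j$ of level $n$ so that $\ell$ involves $j$. Suppose $n=0$, and let $\{j,l\}$ be generic. If $\tilde\ell$ involves $j$ or $l$, then $\ell\tilde\ell$ is transversal at $\{j,l\}$, contrary to Corollary \ref{cor:edge}(a). Otherwise Corollary \ref{cor:edge}(b) gives $\tilde\ell\in\cN_1$, which is false. Hence $n\ge1$. By the definition of $n$, $\tilde\ell$ involves no index of smaller level. If it did not involve $j$, then Lemma \ref{lem:cancel}, applied to a shortest path from $j$, would again give $\tilde\ell\in\cN_1$.

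\emph{Step 2. If $k$ has level at most $n$, then $U_k(P)=0$ for all $P\in\cN_2$.}
By Lemma \ref{lem:div}(c), $U_k(P)B_k\in\cN$. Since $n\ge1$, the factor $B_k$ involves an index of level less than $n$: either $k$ itself or the next index on a shortest path from $k$. The definition of $n$ forces $U_k(P)=0$.

\emph{Step 3. If $i$ and $j$ are adjacent and have levels at most $n$, then $c_i(P)=c_j(P)$ for all $P\in\cN_2$.}
We use induction on the smaller of the two levels, say the level $h$ of $i$. Suppose $c_i(P)\ne c_j(P)$. By Step 2, the coefficient of $\xi_i\xi_j$ in $P$ equals both $c_i(P)a_{ij}$ and $c_j(P)a_{ij}$. So this coefficient and $a_{ij}$ both vanish. By Assumption \ref{ass:nr}, the pair is not resonant. Let $Q$ be given by Lemma \ref{lem:orth}.

If $h=0$, let $\{i,l\}$ be generic. Since $P$ is transversal at $\{i,j\}$, Corollary \ref{cor:edge}(a) shows that $l\ne j$. But then $Q$ is transversal at $\{i,l\}$, contrary to the same corollary. If $h\ge1$, let $k$ be the next index on a shortest path from $i$. It is adjacent to $i$ and has level $h-1$, so $k\ne j$. Then $c_i(Q)=0\neq c_k(Q)$, contrary to the induction hypothesis.

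\emph{Step 4.} Suppose $n<\infty$. Take $P=\ell\tilde\ell$ and $j$ from Step 1, and let $k$ be the next index on a shortest path from $j$. Both factors involve $j$ and neither involves $k$. So $c_j(P)\ne0=c_k(P)$, contrary to Step 3.

Hence $n=\infty$, and Steps 2 and 3 apply to all indices. If the graph is connected, then all $c_i(P)$ equal one number $c$, and $P-cq$ involves no index. It is a constant in $\cN$, and so it is zero.
\end{proof}

\section{Splitting off a source}\label{sec:burke}

The next result is a Brownian form of Burke's theorem. As in the theory of quasireversibility, the proof is by time reversal; compare \cite{HW3} and \cite[Theorem 2]{DMW}.

\begin{prop}\label{prop:burke}
Let $(A,b,R)$ be data with a nonempty source $S$, and suppose $b=-R\diag(s)\lambda$ for a positive vector $\lambda$. Let $W:=\I\setminus S$, and define the reduced data
$$(A_{WW},\tilde b,R_{WW}),\qquad\tilde b:=-R_{WW}\diag(s_W)\lambda_W.$$
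A distribution is stationary for $(A,b,R)$ if and only if it equals $\Exp(\lambda_S)\otimes\mu$, where $\mu$ is stationary for the reduced data. (If $W=\emptyset$, the factor $\mu$ is omitted.)
\end{prop}

\begin{proof}
The data $(A_{SS},b_S,R_{SS})$ are skew symmetric, and $b_S=-R_{SS}\diag(s_S)\lambda_S$. For such data it is known that $\Exp(\lambda_S)$ is stationary, and that the time reversal of the stationary RBM is an RBM with covariance $A_{SS}$, a constant drift and reflection matrix $R_{SS}^*$ \cite{W1,W2}. This settles the case $W=\emptyset$.

Otherwise, let $Z_S=Z_S(0)+X_S+R_{SS}L_S$ be this stationary RBM. Put $\Gamma:=A_{WS}A_{SS}^{-1}$ and $X_W:=\Gamma X_S+N$. Here $N$ is an independent Brownian motion, with drift and covariance chosen so that $X=(X_S,X_W)$ has drift $b$ and covariance $A$. Define
$$Y:=X_W+R_{WS}L_S.$$

Fix $\tau>0$. For any RBM, the semimartingale local time of $Z_i$ at zero is $2\int1\{Z_i=0\}\,dZ_i=2L_i$. Hence
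$$L_i(t)=\lim_{\ve\downarrow0}\frac{s_i}{\ve}\int_0^t1\{Z_i(u)\le\ve\}\,du.$$
So the boundary process of $Z_S(\tau-\cdot)$ is $\hat L(t):=L_S(\tau)-L_S(\tau-t)$, and
$$Z_S(\tau-t)=Z_S(\tau)+\hat X(t)+R^*_{SS}\hat L(t),\qquad0\le t\le\tau,$$
where $\hat X$ is a Brownian motion with covariance $A_{SS}$ that is independent of $Z_S(\tau)$. Since $R_{SS}+R^*_{SS}=A_{SS}\diag(s_S)^{-1}$,
$$Y(\tau)-Y(\tau-t)=-\Gamma\hat X(t)+N(\tau)-N(\tau-t)+\big(R_{WS}-A_{WS}\diag(s_S)^{-1}\big)\hat L(t).$$
The last matrix has entries $-\beta_{ij}$ with $i\in S$, $j\in W$, so it vanishes. Thus $Y$ restricted to $[0,\tau]$ is a Brownian motion with covariance $A_{WW}$, independent of $Z_S(\tau)$. Its drift is $\E Y(1)=b_W+R_{WS}\diag(s_S)\lambda_S=\tilde b$.

Take an RBM with the reduced data and any initial distribution $\mu_0$, and let $\mu_t$ be its law at time $t$. Let $\Pi(w,\cdot)$ be the conditional law of this RBM and its boundary process, given that the driving Brownian path is $w$. Enlarge the probability space by a pair $(Z_W,L_W)$ whose conditional law, given everything constructed so far, is $\Pi(Y,\cdot)$.

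Suppose an event $E$ depends only on paths up to time $t$. Then $\Pi(w,E)$ is almost surely a function of $w|_{[0,t]}$, because later Brownian increments are independent of the past. This has two consequences. First, $X$ remains a Brownian motion in the enlarged filtration. Since $R_{SW}=0$, it follows that $(Z_S,Z_W)$ is an RBM with data $(A,b,R)$. Second, $Z_W(\tau)$ is independent of $Z_S(\tau)$. So the law of this RBM at every time $\tau$ is $\Exp(\lambda_S)\otimes\mu_\tau$.

Taking $\mu_0$ stationary proves the ``if'' statement. Conversely, let $\pi$ be stationary, and take $\mu_0$ absolutely continuous. By Lemma \ref{lem:face}, the initial law is absolutely continuous with respect to $\pi$. Since $\pi$ is unique, it is ergodic. By the ergodic theorem, $\Exp(\lambda_S)\otimes\tau^{-1}\int_0^\tau\mu_t\,dt$ converges setwise to $\pi$. Hence $\pi=\Exp(\lambda_S)\otimes\mu$, where $\mu$ is the setwise limit of the averages of $\mu_t$ and is therefore stationary.
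\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We use two observations. First, if the interaction graph of stable data is disconnected, then each component is an RBM on its own, and independent copies of these RBMs form an RBM with the full data. By uniqueness, $\pi$ is the product of their stationary distributions.

Second, suppose two sets of data have the same stationary distribution. Then $q'\in\cN_2$. Also, $B_i'-B_i$ does not involve $i$ and annihilates $p$ on $F_i^\circ$. By Lemma \ref{lem:div}(a),
\begin{equation}\label{eq:sameB}
\cN_1=\{0\}\quad\Longrightarrow\quad B_i'=B_i\text{ for all }i\in\I.
\end{equation}

\subsection{Proof of Theorem \ref{thm:fiber}}

A pair that meets $S$ is not generic, by the definition of level, and is not resonant, by Assumption \ref{ass:nr}. Also $\beta_{ij}=0$ for $i\in S$ and $j\in W$. So $S$ is a source. By \eqref{eq:flow} and Proposition \ref{prop:burke}, $\pi=\Exp(\lambda_S)\otimes\mu$, where $\mu$ is stationary for the reduced data. Hence $\xi_i+\lambda_i\in\cN_1$ for $i\in S$. Together with Lemma \ref{lem:cancel}, this gives $S=S_\pi$.

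Every path to a generic pair lies within one of the sets $W_m$. So Proposition \ref{prop:second} applies to the reduced data and to each of its blocks. By the first observation, $\mu=\pi_1\otimes\cdots\otimes\pi_M$. Suppose the density of $\pi_m$ is a product $p_1p_2$ of functions of two complementary nonempty sets of variables. Integrate its second order equation against a test function $h$ of the second set with $\int hp_2=1$. This gives a nonzero polynomial of degree two, in the first set of variables alone, that annihilates $p_1$ and hence $p_1p_2$. This contradicts the last statement of Proposition \ref{prop:second} for the block $W_m$. So $\pi_m$ is not decomposable.

Now let $(A',b',R')$ have stationary distribution $\pi$. Since $S_\pi$ and $\lambda$ depend only on $\pi$, Proposition \ref{prop:first} gives (a), and \eqref{eq:flow} gives (c). By Proposition \ref{prop:burke}, $\mu$ is stationary for both sets of reduced data. Apply Proposition \ref{prop:second} to $\mu$, with $P$ the polynomial $q'$ of the reduced primed data. It gives $a'_{ij}=c_ma_{ij}$ for $i\in W_m$, $j\in W$, with $c_m>0$. By \eqref{eq:sameB} for the reduced data, $\beta'_{ij}=\beta_{ij}$ for $i,j\in W$. Then \eqref{eq:beta} gives $R'_{WW}=R_{WW}$, which proves (b).

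Conversely, if (a)--(c) hold, then each block of the reduced primed data is equivalent to the corresponding unprimed block. So $\mu$ is stationary for the reduced primed data, and Proposition \ref{prop:burke} shows that $\pi$ is stationary for $(A',b',R')$. \qed

\subsection{Proofs of Theorems \ref{thm:rigid} and \ref{thm:fixed}}

If $\pi$ is decomposable, then by \cite[Theorem 1]{DMW} each of its two factors is the stationary distribution of an RBM of lower dimension. Running these independently, with arbitrary units of time, gives inequivalent data with stationary distribution $\pi$. So (i) implies (ii). The first observation and Proposition \ref{prop:burke} show that (ii) implies (iii). If Assumption \ref{ass:nr} and (iii) hold, then $S=\emptyset$ and $M=1$ in Theorem \ref{thm:fiber}, which gives (i).

It remains to treat Theorem \ref{thm:fixed} and the acyclic case of Theorem \ref{thm:rigid}. Suppose (iii) holds and $(A',b',R')$ has stationary distribution $\pi$. By Proposition \ref{prop:first}, $\cN_1=\{0\}$. Put $c_i:=s_i'/s_i$. By \eqref{eq:sameB}, $\beta'_{ij}=\beta_{ij}$ and $b_i'=c_ib_i$. If $A'$ is a multiple of $A$, then these identities and \eqref{eq:beta} show that the data are equivalent. In the other cases we show that $A'$ is a multiple of $A$.

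Define
$$u_{ij}:=a'_{ij}-c_ia_{ij}=s_i'(r'_{ji}-r_{ji}),\qquad v_{ij}:=\kappa'_{ij}-c_i\kappa_{ij},$$
and let $u_i:=(u_{ij})_{j\in\I}$. By \eqref{eq:beta} and \eqref{eq:flow2},
\begin{equation}\label{eq:uv}
u_{ij}=v_{ij}+(c_j-c_i)s_j\beta_{ji},\qquad\sum_jv_{ij}\lambda_j=0.
\end{equation}
Since $U_i(q')=\ip{u_i,\xi}$, Lemma \ref{lem:div}(c) gives
\begin{equation}\label{eq:uB}
\ip{u_i,\xi}B_i\in\cN.
\end{equation}

We claim that \emph{a nonzero $u_i$ has entries of both signs}. Otherwise one of $\pm u_i$, say $u$, lies in $G\setminus\{0\}$. Let $f\in C_c^\infty(G^\circ)$. By \eqref{eq:uB}, the integral $\int f(z-tu)\,B_ip(z)\,dz$ does not depend on $t\ge0$. After an integration by parts, it tends to zero as $t\to\infty$ because $p$ is integrable. Hence $B_i\in\cN_1$, which is false.

Let $\cE$ be the set of pairs at which $q'$ is transversal. If $\{i,j\}\notin\cE$, then $c_i=c_j$ and $u_{ij}=v_{ij}=0$. If $\{i,j\}\in\cE$, then Corollary \ref{cor:edge}(a), applied to both sets of data, shows that
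\begin{equation}\label{eq:alt}
\beta_{ij},\beta_{ji}<0\qquad\text{or}\qquad\kappa_{ij}=\kappa'_{ij}=0.
\end{equation}
It follows that $u_{ij}=v_{ij}=0$ for every pair that is not adjacent.

\emph{Case 1: no column of $R'-R$ has entries of both signs.} By the claim, all $u_i$ vanish, so it suffices to show that $c_i$ is constant. If not, then by connectedness there is an adjacent pair with $c_j<c_i=\max_kc_k$. This pair lies in $\cE$. For every $k$ we have $v_{ik}=(c_i-c_k)s_k\beta_{ki}$, and by \eqref{eq:alt} this is zero unless $\beta_{ki}<0$. So $v_{ik}\le0$ for all $k$, and \eqref{eq:uv} gives $v_{ik}=0$ for all $k$. Hence $\beta_{ji}=0$, and $\kappa_{ij}=0$ by \eqref{eq:alt}. Also $c_ia_{ij}=a'_{ij}=c_ja_{ij}$, so $a_{ij}=0$. Then $\beta_{ij}=0$ by \eqref{eq:beta}, which contradicts adjacency.

\emph{Case 2: there is no cycle of non-generic adjacent pairs.} Suppose $\cE$ contains an adjacent pair. The adjacent pairs in $\cE$ are not generic, so they form a forest. Hence some index $i$ lies in exactly one of them, say $\{i,j\}$. Then $u_{ik}=v_{ik}=0$ for $k\ne j$. The claim and \eqref{eq:uv} give $u_{ij}=v_{ij}=0$. Since $q'$ is transversal at $\{i,j\}$, we must have $c_i\ne c_j$. So $\beta_{ji}=0$ by \eqref{eq:uv}, and $\kappa_{ij}=\kappa_{ij}'=0$ by \eqref{eq:alt}. Adjacency then gives $\beta_{ij}\ne0$, and
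$$u_{ji}=(c_i-c_j)s_i\beta_{ij}\ne0.$$
Thus $\ip{u_j,\xi}$ involves $i$, while $B_j$ does not. By \eqref{eq:uB} and Lemma \ref{lem:div}(b), $B_iB_j\in\cN$. The function $g:=B_jp$ vanishes on $F_j^\circ$ and satisfies $B_ig=0$. Since $\beta_{ij}\neq0$, also $\partial_jg=0$ on $F_j^\circ$. By (U), $B_j\in\cN_1$, a contradiction.

So no adjacent pair lies in $\cE$. Hence all $u_i$ vanish, and $c_i$ is constant by connectedness. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

By Theorem \ref{thm:fiber}, all levels are finite and the interaction graph is connected. By Proposition \ref{prop:second}, $\cN_1=\{0\}$ and $\cN_2=\R q$. We normalize all data so that the covariance has trace one, and recover them from two linear systems.

Let $\mathcal Q$ be the space of polynomials of degree at most two with no constant term and with a traceless quadratic part. Since $\mathcal Q\cap\cN_2=\{0\}$, we can choose $h_1,\dots,h_n\in C_c^\infty(G^\circ)$, with $n=\dim\mathcal Q$, such that the linear map
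$$\mathcal Q\ni Q\mapsto\big(\pi(Q(-\partial)h_k)\big)_{k\le n}$$
is invertible. For stable primed data we have $Q:=q'-q\in\mathcal Q$, and \eqref{eq:BAR} gives
$$\pi'(Q(-\partial)h_k)=-\pi'(\cL h_k),\qquad k\le n.$$
This is a square linear system for $Q$. Its coefficients are $\pi'$-expectations of finitely many fixed test functions, and it is nonsingular when these are close to their values under $\pi$. Cramer's rule expresses $(A',b')$ as a rational function of them.

Next fix $i\in\I$, and let $\chi\in C_c^\infty(\R)$ equal one near zero. Let $h\in C_c^\infty(F_i^\circ)$, regarded as a function of the variables other than $z_i$. The function
$$\chi(z_i)\Big(h-z_i\sum_{k\ne i}r'_{ki}\partial_kh\Big)$$
vanishes near the other faces, and its derivative along $d_i'$ vanishes on $F_i$. By \eqref{eq:BAR},
\begin{equation}\label{eq:R}
\sum_{k\ne i}r'_{ki}\,\pi'\big(\cL'(z_i\chi\,\partial_kh)\big)=\pi'\big(\cL'(\chi h)\big).
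\end{equation}
For the unprimed data, \eqref{eq:BAR} and Lemma \ref{lem:face} show that the $k$th coefficient on the left is $-\nu_i(\partial_kh)=s_i\int_{F_i}h\,\partial_kp$. The functions $\partial_kp$, $k\ne i$, are linearly independent on $F_i^\circ$, by Lemma \ref{lem:div}(a) and $\cN_1=\{0\}$. So there are $J-1$ choices of $h$ that make \eqref{eq:R} a nonsingular system at the unprimed data.

The coefficients of this system are bilinear in $(A',b')$, which is already determined, and in the $\pi'$-expectations of finitely many further test functions. Cramer's rule now gives $d_i'$. Let $f$ list all the test functions used, for all $i$, and let $\Psi$ be the resulting rational map. Its denominators do not vanish at $\pi(f)$, so it is smooth and Lipschitz on a small ball $O$ around that point. \qed

\appendix

\section{Proof of Lemma \ref{lem:boot}}

Integrate the equation $m-1$ times in $t$, starting from $t=3/4$. This expresses $\partial_tu$ as the sum of $T_{m-1}(\partial_y)u$, iterated integrals in $t$ of the functions $T_k(\partial_y)u$ with $k<m-1$, and a polynomial in $t$ whose coefficients are bounded functions on $D'$. Each term lies in $L^1(D)$. The same argument applies to every $\partial_y^\gamma u$. Hence $\partial_tu$ satisfies all the hypotheses imposed on $u$, and the lemma follows by induction on $k$. \qed

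\end{document}
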